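# A Short Proof of Quasirandomness for Hypothesis Testing of Stochastic Block Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bangachev and Bresler proved that, for four families of stochastic block models, signed counts of stars and 4-cycles are as powerful as all constant-degree polynomials for testing against $\mathbb G(n,1/2)$. Most of their proof is a case analysis for models with two communities. We replace it by one lemma, proved by deleting the leaves of a spanning forest one at a time. The result is a short, self-contained proof of the whole theorem. It also gives constants independent of the degree, and it needs at most four test graphs: the edge, the wedge, the largest star and the 4-cycle.

**Keywords:** Stochastic Block Models, Signed Subgraph Counts, Low-Degree Tests.

## 1 Introduction

### 1.1 Background

**Quasirandomness.** Chung, Graham and Wilson [CGW89] showed that the numbers of edges and 4-cycles decide whether all small subgraph counts of a graph match those of $\mathbb G(n,1/2)$ to first order. Hypothesis testing calls for a finer statement, since a statistic is useful as soon as its mean moves by many standard deviations.

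**Quasirandomness for Hypothesis Testing.** Yu, Zadik and Zhang [YZZ24] proved such a statement for a fixed graph planted in a dense random graph: signed star counts are optimal among constant-degree polynomials. Bangachev and Bresler [BB25] treated four families of stochastic block models, three of which allow edge probabilities below $1/2$. We give a simpler proof of their main theorem.

### 1.2 Stochastic Block Models, Signed Counts, and Tests

**Stochastic Block Models.** A stochastic block model (SBM) is given by a positive probability vector $p$ on $k$ labels and a symmetric matrix $Q\in[-1,1]^{k\times k}$. The $n$ vertices receive independent labels $x_u\sim p$. Given the labels, the pairs $uw$ are edges independently, with probabilities $(1+Q_{x_ux_w})/2$.

**Signed Counts.** For a set $S$ of pairs, put $\chi_S(G)=\prod_{e\in S}(2G_e-1)$. The signed count $\mathsf{SC}_H$ is the sum of $\chi_S$ over all copies $S$ of $H$ in the complete graph. The Fourier coefficient of $H$ and its scaled version are

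$$\Phi(H)=\mathbb E\,\chi_H=\mathbb E\prod_{uw\in \mathsf E(H)}Q_{x_ux_w},\qquad \Psi(H)=|\Phi(H)|^{1/|\mathsf V(H)|}.$$

**Tests.** A subscript $0$ refers to $\mathbb G(n,1/2)$. A polynomial $f=f_n$ *separates* if

$$|\mathbb Ef-\mathbb E_0f|=\omega\big(\max\{\operatorname{Var}f,\operatorname{Var}_0f\}^{1/2}\big).$$

This is the notion of a successful polynomial test in [BB25, Definition 2]. We say that $f$ *detects* if comparing it with a threshold distinguishes the two distributions with probability $1-o(1)$. Separation implies detection, by Chebyshev's inequality.

### 1.3 Results

Write $\mathsf{Star}_t$ for the star with $t$ edges and $\mathsf{Cyc}_4$ for the 4-cycle.

**Theorem 1.1 (Maximization and Testing).** *Fix an even $D\ge4$ and one of the following families.*

| Family | Condition | $\mathcal A$ | $C$ |
|---|---|---|---|
| 1. Diagonal | $Q_{xy}=0$ for $x\ne y$ | $\mathsf{Star}_1,\mathsf{Star}_2$ | $1$ |
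| 2. Non-negative | all $Q_{xy}\ge0$ | $\mathsf{Star}_1,\mathsf{Star}_D$ | $1$ |
| 3. Non-vanishing | all $p_x\ge c$, for fixed $c>0$ | $\mathsf{Star}_1,\mathsf{Star}_2,\mathsf{Cyc}_4$ | $2/c$ |
| 4. Two communities | $k=2$ | $\mathsf{Star}_1,\mathsf{Star}_2,\mathsf{Star}_D,\mathsf{Cyc}_4$ | $8$ |

*(i) For every model in the family, and every graph $H$ with no isolated vertices and maximum degree at most $D$,*

$$\Psi(H)\le C\varepsilon,\qquad\text{where }\ \varepsilon=\max_{K\in\mathcal A}\Psi(K).$$

*(ii) Let the model vary arbitrarily with $n$ inside the family. If a polynomial of degree at most $D$ separates, then $\mathsf{SC}_K$ detects for some $K=K(n)\in\mathcal A$. In families 1, 3 and 4, it also separates.*

This contains the main theorem of Bangachev and Bresler [BB25, Theorem 1.4], since each set $\mathcal A$ is contained in theirs and a graph with at most $D$ edges has maximum degree at most $D$. Their constants in families 3 and 4 depend on $D$. Their proof of the testing statement assumes $\min(p_1,p_2)=\omega(1/n)$ in family 4 and invokes [YZZ24] in family 2. We need neither.

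Appendix A, which the proof does not use, shows two limits of the theorem. In family 2, "detects" cannot be improved to "separates". In family 4, two communities cannot be replaced by three.

### 1.4 Prior Techniques and Barriers

When $Q\ge0$, deleting edges from $H$ can only increase $\Phi(H)$, which reduces the problem to stars [YZZ24, BB25]. For signed $Q$ one can pass to the entrywise absolute value $|Q|$. The barrier is that cancellation may make the star coefficients of $Q$ much smaller than those of $|Q|$.

For two communities, [BB25, Section 3.4] classifies the ways in which this cancellation can occur. In each regime it bounds the contributions of the 2-colourings of $H$ by counting components, leaves and cut edges. The last regime alone has eight subcases.

We keep several earlier ideas and prove them where they are used. From [BB25] come the averaging over two leaves of a tree ("leaf isolation") and the second-moment scheme of Section 2.3. Lovász [Lov10] had earlier compared graphs with two leaves to the wedge in signed graphons. Section 3.2 adapts the approach of [YZZ24], including their convexity reduction to the smallest and largest star, to a random planted graph.

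### 1.5 Key Ideas

Define the *signed degree* and the *absolute degree* of a label by

$$d(x)=\sum_yp_yQ_{xy},\qquad g(x)=\sum_yp_y|Q_{xy}|.$$

**Main Idea 1: Cancellation Is Always Small.** With two communities, $d(x)$ is a sum of two terms, and the 4-cycle bounds one of them. Hence $g\le|d|+2\varepsilon$, whatever the parameters are. This inequality replaces the classification.

**Main Idea 2: Root a Forest at the Heavy Vertices.** Call a label heavy if its absolute degree exceeds $4\varepsilon$. For such labels $g\le2|d|$, so the star coefficients control them. If we root a spanning forest of $H$ at the vertices with heavy labels, every vertex contributes a factor $O(\varepsilon)$. Splitting by degree is a familiar device in subgraph counting; see, for example, [AYZ97].

## 2 Preliminaries

### 2.1 Notation and Conventions

For two copies $K_1,K_2$ of a graph, $K_1\triangle K_2$ is the graph formed by the edges lying in exactly one of them, without isolated vertices. We set $\Phi(\emptyset)=1$. Implicit constants may depend on $D$ and $c$.

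In part (ii) we may choose the best $K\in\mathcal A$ and the best threshold for each $n$. It therefore suffices to show that every subsequence has a further subsequence along which the conclusion holds. So we assume that one fixed $K$ attains $\varepsilon$, and that each of $n\min_xp_x$ and $n|\Phi(\mathsf{Star}_1)|$ is either bounded or tends to infinity.

### 2.2 Basic Facts about Fourier Coefficients

The labels are independent, so $\Phi$ is multiplicative over components. It is thus enough to prove (i) for connected $H$. Since $\mathsf{Star}_1\in\mathcal A$, we may also assume that $H$ has at least three vertices.

Conditioning on the label of the centre gives

$$\Phi(\mathsf{Star}_t)=\mathbb E\,d(x)^t.\tag{1}$$

The symmetric matrix $A_{xy}=\sqrt{p_xp_y}\,Q_{xy}$ satisfies $\Phi(\mathsf{Cyc}_4)=\operatorname{tr}A^4\ge\|A\|_{\rm op}^4$. Therefore

$$\sqrt{p_xp_y}\,|Q_{xy}|\le\Psi(\mathsf{Cyc}_4)\qquad\text{for all }x,y.\tag{2}$$

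In families 3 and 4, $\varepsilon=0$ thus forces $Q=0$, so there we assume $\varepsilon>0$.

### 2.3 Meta Theorems on Testing

The first lemma is the standard low-degree bound (see [Hop18]).

**Lemma 2.1 (A Large Mean Needs a Large Coefficient).** *Let $\mathbb P'$ be a distribution on $n$-vertex graphs that is invariant under vertex permutations. Suppose that $|\mathbb E'\chi_H|\le\psi^{|\mathsf V(H)|}$ for all $H$ with at most $D$ edges and no isolated vertices. Then every $f$ of degree at most $D$ satisfies*

$$(\mathbb E'f-\mathbb E_0f)^2\le O\big((1+n\psi^2)^{2D}\big)\operatorname{Var}_0f.$$

*Proof.* The $\chi_S$ are orthonormal under $\mathbb G(n,1/2)$. By Cauchy–Schwarz, the left side is at most $\operatorname{Var}_0f\cdot\sum_{1\le|S|\le D}(\mathbb E'\chi_S)^2$. The sets $S$ fall into $O(1)$ isomorphism types. A type with $h\le2D$ vertices contributes at most $(n\psi^2)^h$. ∎

**Lemma 2.2 (Second Moment).** *Let $K$ be a fixed connected graph on $h\ge2$ vertices. Then $\mathsf{SC}_K$ separates if, for all copies $K_1,K_2$ sharing exactly $s\ge1$ vertices,*

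$$\Phi(K_1\triangle K_2)=o\big(n^s\Phi(K)^2\big).\tag{3}$$

*In particular, the edge count separates if*

$$n|\Phi(\mathsf{Star}_1)|\to\infty\quad\text{and}\quad\Phi(\mathsf{Star}_2)=O(|\Phi(\mathsf{Star}_1)|).\tag{4}$$

*Proof.* The squared difference of the means has order $n^{2h}\Phi(K)^2$. The null variance is at most $n^h$, which is negligible by (3) with $K_1=K_2$. In the SBM, vertex-disjoint copies are independent. There are $O(n^{2h-s})$ pairs sharing $s$ vertices, each with covariance at most $\Phi(K_1\triangle K_2)$, so this variance is negligible too.

For the edge, the left side of (3) is $\Phi(\mathsf{Star}_2)$ when $s=1$ and is $1$ when $s=2$. So (4) implies (3). ∎

**Corollary 2.3 (Testing with a Small Maximizer).** *Suppose that (i) holds and that a polynomial of degree at most $D$ separates. Then $n\varepsilon^2\to\infty$. If the graph $K$ attaining $\varepsilon$ is $\mathsf{Star}_1$, $\mathsf{Star}_2$ or $\mathsf{Cyc}_4$, then $\mathsf{SC}_K$ separates.*

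*Proof.* The first claim is Lemma 2.1 with $\psi=C\varepsilon$. For the second, $K_1\triangle K_2$ has maximum degree at most $4\le D$ and contains all $2h-2s$ unshared vertices. Since $\varepsilon\le1$, part (i) gives

$$|\Phi(K_1\triangle K_2)|=O(\varepsilon^{2h-2s})=o(n^s\varepsilon^{2h}),\tag{5}$$

which is (3). ∎

## 3 Proofs of Main Results

### 3.1 Diagonal SBMs

Let $H$ be connected, with $h\ge3$ vertices and $e\ge h-1\ge2h/3$ edges. Only constant labellings contribute to $\Phi(H)$, so

$$|\Phi(H)|\le\sum_xp_x^h|Q_{xx}|^e\le\sum_x\big(p_x^3Q_{xx}^2\big)^{h/3}\le\Big(\sum_xp_x^3Q_{xx}^2\Big)^{h/3}=\Psi(\mathsf{Star}_2)^h.$$

This proves (i), and Corollary 2.3 gives (ii). ∎

### 3.2 Non-Negative SBMs

**Maximization.** Delete edges of $H$ for as long as this is possible without isolating a vertex. Since $0\le Q_{xy}\le1$, this does not decrease $\Phi$. Every remaining edge has an endpoint of degree one, so what remains is a spanning union of disjoint stars. If such a star has $t=(1-\theta)+\theta D$ edges, where $0\le\theta\le1$, then (1) and Hölder's inequality give

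$$\Phi(\mathsf{Star}_t)\le(\mathbb E\,d)^{1-\theta}(\mathbb E\,d^D)^\theta\le\varepsilon^{t+1}.$$

Multiplying over the stars proves (i).

**Testing.** Let $f$ separate and have degree at most $D$. Since $0\le d\le1$, condition (4) holds if $n\Phi(\mathsf{Star}_1)\to\infty$. So assume $n\Phi(\mathsf{Star}_1)=O(1)$.

Write the SBM as $G_0\cup\Pi$. Here $\Pi$ contains each pair $uw$ with probability $Q_{x_ux_w}$, independently given the labels, and $G_0\sim\mathbb G(n,1/2)$ is independent of $\Pi$. Let $\Delta_u$ be the degrees of $\Pi$, and put $M=\sum_u\Delta_u^D$.

*Step 1: $M$ is large.* Let $\mathbb P'$ be the law of the SBM given the isomorphism class of $\Pi$. Then $\mathbb E'\chi_H$ is the probability that a random injection $\mathsf V(H)\to[n]$ sends all edges of $H$ to edges of $\Pi$. For large $n$, this is at most twice the same probability for a random map. The latter is the Fourier coefficient of the non-negative model with $n$ equally likely labels whose matrix is the adjacency matrix of $\Pi$. By (i) for that model, Lemma 2.1 applies to $\mathbb P'$ with

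$$\sqrt n\,\psi=2\max\Big\{\Big(\frac1n\sum_u\Delta_u\Big)^{1/2},\ \Big(\frac M{n^{(D+1)/2}}\Big)^{1/(D+1)}\Big\}.$$

The conditional expectation $\mathbb E'f$ has mean $\mathbb Ef$ and variance at most $\operatorname{Var}f$. By separation and Chebyshev's inequality, $(\mathbb E'f-\mathbb E_0f)^2/\operatorname{Var}_0f\to\infty$ in probability. Hence $\sqrt n\,\psi\to\infty$ in probability. But $\frac1n\sum_u\Delta_u$ has mean $(n-1)\Phi(\mathsf{Star}_1)=O(1)$. So there is a deterministic $L\to\infty$ such that, with probability $1-o(1)$,

$$M\ge Ln^{(D+1)/2}.$$

*Step 2: the largest star detects.* Fix such a $\Pi$. The edge signs are $1$ on $\Pi$ and are independent and uniform elsewhere. Thus $\mathsf{SC}_{\mathsf{Star}_D}=\sum_Sa_S\chi_S(G_0)$, where $a_S$ counts the $D$-stars whose set of edges outside $\Pi$ is $S$. The conditional mean is

$$a_\emptyset=\sum_u\binom{\Delta_u}D\ge D^{-D}M-n.$$

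If $|S|=j\ge1$, then $a_S\le\sum_u\Delta_u^{D-j}$, where $u$ ranges over the at most two vertices that meet every edge of $S$. So the conditional variance is at most

$$2\sum_u\sum_{j=1}^Dn^j\Delta_u^{2D-2j}\le2D\sum_u\big(n\Delta_u^{2D-2}+n^D\big)\le2D\big(nM^{2-2/D}+n^{D+1}\big)=o(M^2),$$

uniformly in $\Pi$. The count therefore exceeds $\sqrt L\,n^{(D+1)/2}$ with probability $1-o(1)$. Under $\mathbb G(n,1/2)$ it has mean $0$ and variance at most $n^{D+1}$, so it exceeds this threshold with probability at most $1/L$. ∎

### 3.3 A Peeling Lemma

The next lemma holds for every SBM and handles both remaining families. Part (i) uses only the case $r=0$.

**Lemma 3.1 (Peeling).** *Let $\eta>0$. Call a label $x$ heavy if $g(x)>\eta$, and light otherwise. Suppose that, for independent $x,y\sim p$,*

$$\text{(a) }\ \mathbb E\big[g(x)^D\mathbf 1_{x\text{ heavy}}\big]\le\eta^{D+1},\qquad\text{(b) }\ \mathbb E\,Q_{xy}^2\le\eta^2,\qquad\text{(c) }\ \mathbb E\,d(x)^2\le\eta^3.$$

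*Let $H$ be a connected graph on $h\ge3$ vertices, of which $r$ have degree $D+1$ and the rest have degree at most $D$. Then*

$$|\Phi(H)|\le2^h\eta^{h-r}.$$

*Proof.* As $|\Phi(H)|\le1$, we may assume $\eta\le1$.

If $H$ is a tree, let $U$ be its vertex set with two leaves removed. Otherwise let $U=\mathsf V(H)$. Split the expectation defining $\Phi(H)$ according to the set $R$ of vertices of $U$ that receive heavy labels. There are at most $2^h$ terms, and we bound each in absolute value by $\eta^{h-r}$.

We use two operations on expectations of non-negative products, neither of which decreases the value.

- We may *drop* an edge, since $|Q_{xy}|\le1$.
- Suppose that $x_w$ occurs only in one factor $|Q_{x_ux_w}|$ and possibly in an indicator. We may *peel* $w$, that is, discard the indicator and average over $x_w$. This leaves the factor $g(x_u)$, which is at most $\eta$ if $u$ is required to be light.

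**Case 1: $R\ne\emptyset$.** Breadth-first search from $R$ gives a spanning forest of $H$ in which each tree contains exactly one vertex of $R$, its root. Take absolute values, drop the edges outside the forest, and peel all non-roots, children before parents.

Vertices outside $U$ are leaves of $H$ and have no children. So every parent other than a root is light, and each of its children contributes at most $\eta$. A root and its $t\le D$ children together contribute

$$\mathbb E\big[g^t\mathbf 1_{\rm heavy}\big]\le\eta^{t-D}\,\mathbb E\big[g^D\mathbf 1_{\rm heavy}\big]\le\eta^{t+1},$$

which is again one factor $\eta$ per vertex. If $t=D+1$, then $g\le1$ and (a) give $\eta^t$, one factor fewer. This happens for at most $r$ roots, so the term is at most $\eta^{h-r}$.

**Case 2: $R=\emptyset$ and $H$ has a cycle.** Take absolute values and drop edges until a connected graph with exactly one cycle remains. Choose two edges $e,e'$ of this cycle and bound their factors by $|Q_eQ_{e'}|\le\frac12(Q_e^2+Q_{e'}^2)$. Each of the two resulting products is indexed by a spanning tree with one edge squared. Peel the $h-2$ vertices outside that edge. All vertices are light, so by (b) the term is at most $\eta^{h-2}\,\mathbb E\,Q_{xy}^2\le\eta^h$.

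**Case 3: $R=\emptyset$ and $H$ is a tree.** Let $u,u'\in U$ be the neighbours of the two removed leaves, possibly equal. The labels of these leaves are unrestricted. Averaging over them *before* taking absolute values gives the factor $d(x_u)d(x_{u'})$, whose absolute value is at most $\frac12(d(x_u)^2+d(x_{u'})^2)$. In the two resulting products, peel the tree $H[U]$ down to $u$ and to $u'$ respectively. All vertices of $U$ are light, so by (c) the term is at most $\eta^{h-3}\,\mathbb E\,d^2\le\eta^h$. ∎

### 3.4 SBMs with Non-Vanishing Community Probabilities

Take $\eta=\varepsilon/c$. By (2), all $|Q_{xy}|\le\eta$. So no label is heavy, and (a) and (b) hold. By (1), $\mathbb E\,d^2\le\varepsilon^3$, which gives (c). Lemma 3.1 proves (i), and Corollary 2.3 gives (ii). ∎

### 3.5 General 2-SBMs

**Maximization.** Take $\eta=4\varepsilon$. By (2), $\mathbb E\,Q_{xy}^2\le4\varepsilon^2$, and by (1), $\mathbb E\,d^2\le\varepsilon^3$. So (b) and (c) hold. If $x'$ is the label other than $x$, then (2) also gives

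$$g(x)=p_x|Q_{xx}|+p_{x'}|Q_{xx'}|\le|d(x)|+2p_x|Q_{xx}|\le|d(x)|+2\varepsilon.$$

A heavy label therefore has $g(x)\le2|d(x)|$. Since $D$ is even,

$$\mathbb E\big[g^D\mathbf 1_{\rm heavy}\big]\le2^D\,\mathbb E\,d^D\le2^D\varepsilon^{D+1}\le\eta^{D+1}.$$

This is (a), and Lemma 3.1 proves (i) with $C=8$.

**Testing.** Let $f$ separate and have degree at most $D$, and let $p_1\le p_2$.

*Case 1: $np_1\to\infty$.* By Corollary 2.3, $n\varepsilon^2\to\infty$, and we are done unless $\varepsilon$ is attained by $K=\mathsf{Star}_D$. We check (3) for this $K$, with $h=D+1$.

If $K_1$ and $K_2$ have different centres, then $K_1\triangle K_2$ has maximum degree at most $D+1$, and its $2h-2s$ unshared vertices have degree at most $D$. Apply Lemma 3.1 to each component, bounding single edges by $\varepsilon^2$. This gives (5) again.

If the centres coincide, the stars share $\ell=s-1$ leaves, and $\Phi(K_1\triangle K_2)=\mathbb E\,d^{2D-2\ell}$. Considering $d^2\ge1/n$ and $d^2<1/n$ separately shows that $d^{2D-2\ell}\le n^\ell(d^{2D}+n^{-D})$. Also,

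$$\mathbb E\,d^{2D}\le\frac1{p_1}\sum_x\big(p_xd(x)^D\big)^2\le\frac{\Phi(K)^2}{p_1}.$$

Since $\Phi(K)^2=\varepsilon^{2D+2}$, we obtain

$$\Phi(K_1\triangle K_2)\le n^s\Phi(K)^2\Big(\frac1{np_1}+\frac1{(n\varepsilon^2)^{D+1}}\Big).$$

So (3) holds, and $\mathsf{SC}_K$ separates.

*Case 2: $np_1=O(1)$.* The event $B$ that every label is $2$ has probability bounded away from zero. By Cauchy–Schwarz,

$$|\mathbb E[f\mid B]-\mathbb Ef|\le\big(\operatorname{Var}f/\mathbb P(B)\big)^{1/2}=o(|\mathbb Ef-\mathbb E_0f|).$$

Hence $(\mathbb E[f\mid B]-\mathbb E_0f)^2/\operatorname{Var}_0f\to\infty$. Put $q=Q_{22}$. Given $B$, the Fourier coefficient of $H$ is $q^{|\mathsf E(H)|}$. So Lemma 2.1 applies with $\psi=|q|^{1/2}$ and yields $n|q|\to\infty$.

Finally, $d(2)=q+O(1/n)$. Thus $\Phi(\mathsf{Star}_1)=q+O(1/n)$ and $\Phi(\mathsf{Star}_2)\le p_1+d(2)^2=O(|q|)$. Condition (4) holds, and the edge count separates.

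This completes the proof of Theorem 1.1. ∎

## 4 Future Directions

Lemma 3.1 never uses that the set of labels is finite, so it also holds for graphons. What is special to two communities is the inequality $g\le|d|+2\varepsilon$. With three, two large communities can cancel each other in the degree of a rare one. Example A.3 shows that further test graphs are then needed. It would be interesting to identify them for each fixed $k\ge3$.

## Appendix A: Two Examples

Write $\sigma_{uw}=2G_{uw}-1$. We use two standard facts, valid for each fixed $j\ge1$. A sum of at most $n$ independent signs is within $O(\sqrt n)$ of its mean in $L^j$. A binomial variable divided by its mean tends to $1$ in $L^j$ if that mean tends to infinity.

**Lemma A.1.** *Let $f=\sum_iY_i$, let $I_i$ be indicator variables, and put $N=\sum_iI_i$. Then $f$ separates if, for some $m,a>0$ depending on $n$:*

- *in the SBM, $N/m\to1$ in $L^3$ and $\sum_i\|(1-I_i)Y_i\|_2=o(ma)$;*
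- *in the SBM conditioned on $I_i=1$, we have $Y_i/a\to1$ in $L^4$, uniformly in $i$;*
- *in $\mathbb G(n,1/2)$, we have $\sum_i\|Y_i\|_2=o(ma)$.*

*Proof.* Put $R_i=Y_i/a-1$. Two applications of Cauchy–Schwarz give

$$\mathbb E\Big(\sum_iI_iR_i\Big)^2\le\mathbb E\Big[N\sum_iI_iR_i^2\Big]\le(\mathbb EN^3)^{1/2}\Big(\mathbb E\sum_iI_iR_i^4\Big)^{1/2}=o(m^2).$$

So $f/(ma)$ tends in $L^2$ to $1$ in the SBM and to $0$ in $\mathbb G(n,1/2)$. ∎

**Example A.2 (Stars Need Not Separate in Family 2).** *There is a non-negative SBM in which a polynomial of degree 5 separates, but no signed count of a fixed star does.*

*Construction.* Use labels $0,1,2$, with $p_1=n^{-3/4}$ and $p_2=n^{-5/4}$. Set $Q_{00}=Q_{11}=0$, $Q_{01}=n^{-1/4}$, and $Q_{2y}=1$ for all $y$. Then $d(0)=O(1/n)$, $d(1)\sim n^{-1/4}$ and $d(2)=1$.

The edge count has mean $O(n)$, which is the order of its null standard deviation. For $t\ge2$, the $t$-star count has mean $O(n^{t-1/4})$ by (1). With probability $\Theta(n^{-1/4})$ some vertex has label $2$. Given this event, the count has mean at least $\binom{n-1}t$, because $Q\ge0$. Its standard deviation is therefore $\Omega(n^{t-1/8})$. So no star count separates.

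Now put $Z_u=\sum_{w\ne u}\sigma_{uw}$ and $Y_u=Z_u^4\big(1-\frac{Z_u}{n-1}\big)$. Given $x_u$, the sum $Z_u$ has independent terms of mean $d(x_u)$. For label $2$ we have $Y_u=0$. For label $1$ we have $Y_u/n^3\to1$ in $L^4$. For label $0$, and in $\mathbb G(n,1/2)$, we have $\|Y_u\|_2=O(n^2)$. Apply Lemma A.1 with $I_u=\mathbf 1_{x_u=1}$, $m=n^{1/4}$ and $a=n^3$. ∎

**Example A.3 (Three Communities).** *There is an SBM with three communities in which a polynomial of degree 16 separates, but no signed count of a fixed star, the triangle or the 4-cycle does. Thus [BB25, Conjecture 1] fails when success of a test means separation.*

*Construction.* Use labels $0,+,-$, with $p_0=n^{-7/8}$ and $p_+=p_-$. Set $Q_{0\pm}=Q_{\pm0}=\pm n^{-1/8}$, and let all other entries be zero. Then $d(0)=0$ and $d(\pm)=\pm1/n$. The edge and the triangle have coefficient zero, $|\Phi(\mathsf{Star}_t)|\le n^{-t}$, and $\Phi(\mathsf{Cyc}_4)\le2n^{-9/4}$. All these graphs have $\Psi=o(n^{-1/2})$, so the means of their counts are negligible against the null standard deviations.

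For $u<w$, put $Y_{uw}=\big(\sum_{z\ne u,w}\sigma_{uz}\sigma_{wz}\big)^8$. Given $x_u$ and $x_w$, the inner sum has independent terms. If both labels are $0$, its mean is $(1+o(1))n^{3/4}$, so $Y_{uw}/n^6\to1$ in $L^4$. Otherwise, and in $\mathbb G(n,1/2)$, its mean is $O(1)$, so $\|Y_{uw}\|_2=O(n^4)$. Apply Lemma A.1 with $I_{uw}=\mathbf 1_{x_u=x_w=0}$, $m=n^{1/4}/2$ and $a=n^6$. ∎
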